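\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\tC}{\tilde{C}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{main}{Theorem}

\title[The 27 Abel-Prym curves]{A short proof of the Arap-Varley theorem on the 27 Abel-Prym curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Arap and Varley that the $27$ Abel-Prym curves on a generic principally polarized abelian 5-fold satisfy exactly $20$ independent linear relations modulo algebraic equivalence.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a complex principally polarized abelian variety (ppav), and write $A_1(P)$ for its 1-cycles with $\Q$-coefficients modulo algebraic equivalence. By \cite{B86}, a class $c\in A_1(P)$ is uniquely a sum of components $c_{(s)}$ such that $n_*c_{(s)}=n^{2+s}c_{(s)}$, where $n_*$ is push-forward under multiplication by the integer $n$. The word \emph{generic} will mean outside a countable union of proper closed subvarieties of the moduli space.

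Let $\pi\colon\tC\to C$ be a connected \'etale double cover of a smooth non-hyperelliptic curve, with involution $\iota$. The kernel of the norm map $J\tC\to JC$ has two components, and the one through the origin is the Prym variety $P$, see \cite{Mu74}. If $\eta$ is a point of order two on the other component, then
$$\psi\colon\tC\to P,\qquad \psi(x)=\mathcal{O}(x-\iota x)\otimes\eta$$
is an embedding with $\psi\circ\iota=-\psi$. Its image, taken up to translation, is the \emph{Abel-Prym curve} of the cover.

The Prym map $\mathscr{R}_6\to\mathscr{A}_5$, from covers of curves of genus $6$ to ppav's of dimension $5$, has degree $27$ \cite{DS81}. Thus a generic $P\in\mathscr{A}_5$ is the Prym variety of $27$ covers $\tC_i/C_i$. Their Abel-Prym curves have well-defined classes $c_1,\dots,c_{27}\in A_1(P)$, because $\mathrm{Aut}(P)=\{\pm1\}$. We use the following three results on these covers, all of which are also used by Arap and Varley \cite{AV12}.

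\smallskip
\noindent\textbf{(T)} \emph{The tetragonal construction} (\cite[2.5]{Do92}, \cite[3(c)]{B82}; see also \cite[1.6]{CDI}). Let $\tC/C$ be one of the covers and let $f\colon C\to\bP^1$ have degree $4$. The effective divisors $D$ on $\tC$ such that $\pi_*D$ is a fiber of $f$ form two smooth curves $\tC'$ and $\tC''$, each of degree $8$ over $\bP^1$. Two lifts of a reduced fiber lie on the same curve exactly when they have an even number of points in common. With the involutions induced by $\iota$, these curves give two more of the $27$ covers. Suitable translates $\psi'\colon\tC'\to P$ and $\psi''\colon\tC''\to P$ of the map $D\mapsto\mathcal{O}(D)$ embed them as the corresponding Abel-Prym curves.

\smallskip
\noindent\textbf{(D)} \emph{Donagi's theorem} \cite[Thm.~4.2]{Do92}. The lines on a smooth cubic surface $S$ can be numbered $L_1,\dots,L_{27}$ so that $L_i,L_j,L_k$ form a triangle exactly when the $j$-th and $k$-th covers arise from the $i$-th by (T). The monodromy group of the Prym map is the group $W=W(E_6)$ of all incidence-preserving permutations of the lines.

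\smallskip
\noindent\textbf{(F)} \emph{Fakhruddin's theorem} (\cite[proof of Thm.~4.5]{Fa96}; see also \cite[\S2]{A12}). The class $c$ of the Abel-Prym curve of a generic cover in $\mathscr{R}_6$ has $c_{(2)}\neq0$.

\smallskip
From these we prove the main result of \cite{AV12}, in the following form.

\begin{main}[=Theorem \ref{thm}]
Let $P$ be a generic ppav of dimension $5$ and let $q_i\in\Q$. Then $\sum q_ic_i=0$ in $A_1(P)$ if and only if $\sum q_iL_i=0$ in $\mathrm{Pic}(S)\otimes\Q$. In particular, the relations among $c_1,\dots,c_{27}$ form a vector space of dimension $27-7=20$.
\end{main}

The plan of combining tetragonal relations, monodromy and (F) is due to Arap and Varley. We simplify each of its three steps.

First, the tetragonal relations are quoted in \cite{AV12} from Arap's computation of the classes of special subvarieties \cite{A12}, together with a vanishing theorem for the higher components $c_{(s)}$. We prove the case of his computation that we need (Lemma \ref{lem:tet}) directly from the class of the diagonal in $\bP^1\times\bP^1$, and we use no vanishing theorem. The idea of using a pencil to relate the cycles $n_*c$ goes back to Colombo and van Geemen \cite{CG93}.

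Second, most of \cite{AV12} is spent showing that monodromy preserves the relations, by means of level structures, a Lefschetz theorem, relative Chow varieties and a connectedness principle. We replace all of this by the standard device of conjugating cycles by an automorphism of $\C$ (Lemma \ref{lem:mon}).

Third, a single nonzero relation suffices, by the classical argument for permutation groups of rank three. This removes both the rank computation for the $45$ triangles and the machine computation with the character table of $W$.

\section{Algebraic equivalences and the 27 lines}

Let $\Z[P]$ be the group ring of $P$, with basis $e^a$ for $a\in P$. Consider a smooth projective curve $X$, possibly disconnected, with a finite map $g\colon X\to\bP^1$ and a morphism $u\colon X\to P$. We call the function
$$\alpha(t)=\sum_{g(x)=t}e^{u(x)}\in\Z[P],$$
taken up to finitely many $t\in\bP^1$, a \emph{family} of degree $\deg\alpha=\deg g$. The cycle $(g,u)_*[X]$ on $\bP^1\times P$ has no vertical components, so it is determined by its general fibers $\alpha(t)$. Hence the class $[\alpha]:=u_*[X]\in A_1(P)$ depends only on $\alpha$. Disjoint union of curves gives $[\alpha+\beta]=[\alpha]+[\beta]$.

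\begin{lemma}[Leibniz rule]\label{lem:leibniz}
The product of two families $\alpha,\beta$ is a family, and
$$[\alpha\beta]=(\deg\beta)[\alpha]+(\deg\alpha)[\beta].$$
\end{lemma}

\begin{proof}
Let $\alpha$ and $\beta$ be given by $(X,g,u)$ and $(Y,h,v)$. Then $\alpha\beta$ is given by the normalization of $X\times_{\bP^1}Y$, with the map $(x,y)\mapsto u(x)+v(y)$. On the surface $X\times Y$, the reduced divisor $X\times_{\bP^1}Y$ is the pull-back of the diagonal of $\bP^1\times\bP^1$. It is therefore linearly equivalent to $X\times h^*(0)+g^*(0)\times Y$. Push this forward by $u+v$, and recall that translations act trivially on $A_1(P)$.
\end{proof}

From now on $P$ is a generic ppav of dimension $5$.

\begin{lemma}\label{lem:tet}
In the situation of \textup{(T)}, the classes $c,c',c''$ of the Abel-Prym curves $\tC,\tC',\tC''$ satisfy
\begin{equation}\label{eq:tet}
24(c'+c'')=87c-12\cdot2_*c+3_*c.
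\end{equation}
In particular, $c'+c''$ does not depend on $f$, and $c_{(2)}+c'_{(2)}+c''_{(2)}=0$.
\end{lemma}

\begin{proof}
Let $D'\in\tC'$ and $D''\in\tC''$ lie over the same general $t\in\bP^1$. They have one or three points in common, and
$$D'+D''=\pi^*f^*(t)+\sum_{x\in D'\cap D''}(x-\iota x).$$
The linear equivalence class of $\pi^*f^*(t)$ is constant, and every odd multiple of $\eta$ equals $\eta$. So after translating $\psi''$ we have
\begin{equation}\label{eq:sum}
\psi'(D')+\psi''(D'')=\sum_{x\in D'\cap D''}\psi(x).
\end{equation}

Let $\alpha_n,\beta',\beta''$ be the families given by the curves $\tC,\tC',\tC''$ over $\bP^1$ with the maps $n\psi,\psi',\psi''$. Each has degree $8$, and their classes are $n_*c,c',c''$. Write the fiber of $\tC$ over $t$ as $\{x_1,\iota x_1,\dots,x_4,\iota x_4\}$, and put $a_i=e^{\psi(x_i)}$ and $y_i=a_i+a_i^{-1}$. Then $\alpha_n(t)$ is the $n$-th power sum of the eight elements $a_i^{\pm1}$.

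Each point of this fiber equals $D'\cap D''$ for exactly four pairs $(D',D'')$. Each set of three points with distinct images in $C$ equals $D'\cap D''$ for exactly one pair. Thus \eqref{eq:sum} gives
$$\beta'\beta''=4\sum_iy_i+\sum_{i<j<k}y_iy_jy_k.$$
The third elementary symmetric function of the $a_i^{\pm1}$ is the coefficient of $T^3$ in $\prod_i(1+y_iT+T^2)$, namely $3\sum y_i+\sum_{i<j<k} y_iy_jy_k$. By Newton's formula it is also $(\alpha_1^3-3\alpha_1\alpha_2+2\alpha_3)/6$. Since $\sum y_i=\alpha_1$, we obtain\footnote{This is the character of the classical decomposition $S^+\otimes S^-=\Lambda^1\oplus\Lambda^3$ for $\mathrm{Spin}(8)$.}
$$6\beta'\beta''+3\alpha_1\alpha_2=6\alpha_1+\alpha_1^3+2\alpha_3.$$
Lemma \ref{lem:leibniz} turns this into
$$48(c'+c'')+24(c+2_*c)=6c+192c+2\cdot3_*c,$$
which is \eqref{eq:tet}. The last assertion follows from $87-12\cdot2^4+3^4=-24$.
\end{proof}

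\begin{lemma}\label{lem:mon}
For every $w\in W$ there is a $\Q$-linear automorphism of $A_1(P)$ that commutes with all $n_*$ and takes $c_i$ to $c_{w(i)}$ for all $i$.
\end{lemma}

\begin{proof}
The Prym map is defined over $\Qb$. Choose a smooth dense open set $U\subset\mathscr{A}_5$, defined over $\Qb$, over which it is finite \'etale. As $P$ is generic and $\Qb$ is countable, we may assume that $P$ lies on no proper closed subvariety of $\mathscr{A}_5$ defined over $\Qb$.

Let $r_1,\dots,r_{27}\in\mathscr{R}_6$ be the points over $P$. By (D) and the definition of monodromy, the points $(r_i)_i$ and $(r_{w(i)})_i$ lie on the same connected component $Y$ of the $27$-fold fiber power of $\mathscr{R}_6|_U$ over $U$. The variety $Y$ is irreducible, defined over $\Qb$ and finite over $U$. Hence neither point lies on a proper closed subvariety of $Y$ defined over $\Qb$, and evaluation at these points gives two embeddings of the function field $\Qb(Y)$ in $\C$. Any two embeddings of a countable field in $\C$ differ by an automorphism of $\C$. So there is $\sigma\in\mathrm{Aut}(\C/\Qb)$ with $\sigma(r_i)=r_{w(i)}$ for all $i$. In particular $\sigma$ fixes the moduli point of $P$, and there is an isomorphism of ppav's $P^\sigma\simeq P$.

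Base change by $\sigma$ is a bijection from cycles on $P$ to cycles on $P^\sigma$. It and its inverse preserve algebraic equivalence, since a cycle on $T\times P$, with $T$ a smooth connected curve, becomes a cycle on $T^\sigma\times P^\sigma$. It commutes with $n_*$, and it takes the Abel-Prym curve of a cover to that of the conjugate cover. The composition $A_1(P)\simeq A_1(P^\sigma)\simeq A_1(P)$ is the required automorphism.
\end{proof}

\begin{theorem}\label{thm}
Let $P$ be a generic ppav of dimension $5$ and let $q_i\in\Q$. Then $\sum q_ic_i=0$ in $A_1(P)$ if and only if $\sum q_iL_i=0$ in $\mathrm{Pic}(S)\otimes\Q$. In particular, the relations among $c_1,\dots,c_{27}$ form a vector space of dimension $20$.
\end{theorem}

\begin{proof}
Let $V$ be the $\Q$-vector space with orthonormal basis $L_1,\dots,L_{27}$. Let $R$ be the kernel of the map $V\to A_1(P)$ given by $L_i\mapsto c_i$, and let $N$ be the kernel of $V\to\mathrm{Pic}(S)\otimes\Q$. The lines generate $\mathrm{Pic}(S)\simeq\Z^7$, so $\dim N=20$. We must show that $R=N$.

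The subspace $N$ is $W$-stable, being the radical of the intersection form on $V$. It lies in the hyperplane $V_0$ of vectors whose coefficients sum to zero. We get an orthogonal decomposition into nonzero $W$-stable subspaces
$$V=I\oplus E\oplus N,\qquad I=\Q\cdot\textstyle\sum L_i,\qquad E\oplus N=V_0.$$
The group $W$ has three orbits on ordered pairs of lines: equal, incident and skew (see \cite[9.1]{Dol12} for the geometry of the lines). Hence $\dim\mathrm{End}_W(V)=3$, and the projections onto $I,E,N$ form a basis. The orthogonal projection onto a $W$-stable subspace is a linear combination of these three. Therefore \emph{every $W$-stable subspace of $V$ is a sum of some of $I,E,N$.} By Lemma \ref{lem:mon}, this applies to $R$.

A nonzero effective cycle is not algebraically trivial, so $I\not\subset R$.

Take two triangles $L_i,L_j,L_k$ and $L_i,L_l,L_m$ with one common side. Both are plane sections of $S$, so the nonzero vector $L_j+L_k-L_l-L_m$ lies in $N$. By (D) and Lemma \ref{lem:tet} it also lies in $R$. Hence $N\subset R$.

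It follows that $R=N$ or $R=V_0$. In the second case all the $c_i$ are equal to one class $c$, and Lemma \ref{lem:tet} gives $3c_{(2)}=0$. This contradicts (F).
\end{proof}

The same argument gives the fact from which \cite{AV12} deduces that the $27$ curves have distinct tautological rings.

\begin{corollary}
The classes $(c_i)_{(2)}$ span a space of dimension $6$, and any two of them are linearly independent.
\end{corollary}

\begin{proof}
The kernel of $L_i\mapsto(c_i)_{(2)}$ is $W$-stable by Lemma \ref{lem:mon}. It contains $N$ and the sum of the sides of a triangle, and by (F) it is not $V$. So it is $I\oplus N$, which has codimension $6$. This subspace consists of the vectors whose class on $S$ is a multiple of the plane section $H$. Suppose that $aL_i+bL_j$ has class $mH$, with $i\ne j$. Intersecting with a line skew to both gives $m=0$. Intersecting with $H$ and with $L_i$ then gives $a=b=0$.
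\end{proof}

\end{document}
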